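# Short proofs for the Markov process approximation framework of Chen, Shao and Xu

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the approximation framework of Chen, Shao and Xu and of its three Wasserstein-1 error bounds: for online stochastic gradient descent (SGD), for the Euler–Maruyama (EM) discretization of a stable Ornstein–Uhlenbeck process, and for the multivariate central limit theorem. The framework is a telescoping sum. For SGD, we linearize both the algorithm and its diffusion approximation along gradient descent, and then compare two sums of independent vectors. This removes all Malliavin calculus from the proof, weakens the assumptions and improves the bound.

## 1. Introduction

The Lindeberg principle [13] compares two sums of independent random vectors by exchanging one summand at a time. Chen, Shao and Xu [4] formulated it for a pair of Markov processes. They used it to bound the Wasserstein-1 distance between online SGD and a stochastic differential equation (SDE), uniformly in time, and to treat two further approximations. All numbering in [4] refers to the arXiv version.

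We first recall the classical exchange. Let $U_1,\dots,U_N,G_1,\dots,G_N$ be independent integrable vectors and let $h$ be Lipschitz. Put
$$W_k=U_1+\dots+U_k,\qquad f_k(z)=\mathbb E h(z+G_{k+1}+\dots+G_N).$$
Since $f_{k-1}(z)=\mathbb E f_k(z+G_k)$, telescoping gives
$$\mathbb E h\Big(\sum_k U_k\Big)-\mathbb E h\Big(\sum_k G_k\Big)=\sum_{k=1}^N\mathbb E\big[f_k(W_{k-1}+U_k)-f_k(W_{k-1}+G_k)\big].\tag{1.1}$$
Here $f_k$ is a convolution, so its derivatives are easy to bound. In the Markov version, $f_k$ is replaced by a transition semigroup applied to $h$. Most of the work in [4] goes into bounding three derivatives of this function for an SDE with multiplicative noise, by Malliavin calculus ([4, Lemma 4.3 and Appendix B]).

This paper does two things. (1) We prove the main theorem of [4] in a few lines and correct a sign in its statement. The argument is the telescoping that underlies [4] and goes back to Lindeberg and Trotter [17]; we claim no new idea for it. (2) We reduce all three applications to (1.1), so that only convolutions are ever differentiated. This is the substantive simplification. No result of [4] is used.

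For the first application, diffusion approximations of SGD with smooth test functions were studied in [8, 12], among others. Our proof rests on the smallness of the noise. With learning rate $\eta$, both processes stay within $O(\sqrt\eta)$ of gradient descent. Linearizing the drift and freezing the noise along that deterministic path therefore costs only $O(\eta)$.

Such small-noise expansions are classical [1, 10]. The closest quantitative work we know is that of Haque, Wang, Zhang and Maguluri [11]. They linearize stochastic approximation at its root, freeze the noise there, and apply Stein's method to a matrix-weighted sum. Their target is a Gaussian law, and their bound has a transient term depending on the initial error. Expanding along the whole trajectory avoids that term and handles the SDE by the same lemma. For related Gaussian approximations near stationarity, including rates without a logarithm, see [15, 19, 20].

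For the second application, the Lindeberg principle was applied to stable laws in [5], and the rate $\eta^{(2-\alpha)/\alpha}$ is known to be optimal [3]. We replace the heat kernel and ergodicity estimates of [4] by subordination and a compound Poisson decomposition. Our one-step bound is an estimate in Zolotarev's ideal metric of order two [21].

For the third application, the rate $n^{-1/2}\ln n$ is known from [7, 9, 18], and Raič [14] removed the logarithm. We recover the explicit constant of [4] from the same lemma that we use for SGD.

Section 2 treats the framework, Section 3 states the applications, and Section 4 proves them. The auxiliary lemmas are proved in Appendices A–C. Appendix D removes the logarithm from the SGD bound and is not needed for any result of [4].

**Notations.** Let $\mathrm{Lip}(1)$ be the set of 1-Lipschitz functions. For random vectors $U,V$, write
$$d_W(U,V)=\sup_{h\in \mathrm{Lip}(1)}|\mathbb Eh(U)-\mathbb Eh(V)|\le\mathbb E|U-V|,\qquad \|U\|_p=(\mathbb E|U|^p)^{1/p}.$$
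For a function $f$, $\|\nabla^rf\|$ is the supremum of $|\nabla_{v_1}\cdots\nabla_{v_r}f(z)|$ over all $z$ and all unit vectors $v_i$. For matrices, $\|\cdot\|$ is the operator norm, $\|\cdot\|_{\rm HS}$ is the Hilbert–Schmidt norm, and $\preceq$ is the order of quadratic forms.

## 2. The framework and main theorem

Let $(X_t)_{t\ge0}$ and $(Y_k)_{k\ge0}$ be time-homogeneous Markov processes on a Polish space $E$, with a superscript marking the starting point. Put
$$P_tf(x)=\mathbb Ef(X_t^x),\qquad Qf(x)=\mathbb Ef(Y_1^x),\qquad \mathcal A^Yf=Qf-f.$$
The pair $(f,\mathcal A^Xf)$ belongs to the *full generator family* of $X$ if $f(X^x_t)-f(x)-\int_0^t\mathcal A^Xf(X^x_s)\,ds$ is a mean-zero martingale for every $x$. As is tacit in [4], the integrals displayed in the next theorem are understood to converge absolutely; see Remark 2.2.

**Theorem 2.1** ([4, Theorem 2.1])**.** *Let $N\ge2$, let $h:E\to\mathbb R$ be measurable, and write $u_k=P_kh$ and $Y_j=Y_j^x$. Suppose that:*

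1. *$P_t|h|$ and $Q^k|h|$ are finite everywhere for $t,k\le N$;*
2. *$\mathcal A^Xu_k(Y_j)$ and $\mathcal A^Xu_k(X_t^{Y_j})$ are integrable for $1\le j,k\le N$ and $0\le t\le1$;*
3. *$(u_k,\mathcal A^Xu_k)$ belongs to the full generator family of $X$ for $1\le k\le N$.*

*Then*
$$\mathbb Eh(X_N^x)-\mathbb Eh(Y_N^x)=\sum_{j=1}^N\big[\mathbb Eu_{N-j}(X_1^{Y_{j-1}})-\mathbb Eu_{N-j}(Y_1^{Y_{j-1}})\big]=\mathcal I_h+\mathcal{II}_h,\tag{2.1}$$
*where*
$$\mathcal I_h=\sum_{j=1}^{N-1}\int_0^1\big[\mathbb E\mathcal A^Xu_{N-j}(X_s^{Y_{j-1}})-\mathbb E\mathcal A^Yu_{N-j}(Y_{j-1})\big]ds,$$
$$\mathcal{II}_h=\mathbb E\big[h(X_1^{Y_{N-1}})-h(Y_{N-1})\big]-\mathbb E\big[h(Y_N)-h(Y_{N-1})\big].$$
*In particular, if the hypotheses hold for all $h\in\mathrm{Lip}(1)$, then $d_W(X_N^x,Y_N^x)\le\sup_{h\in\mathrm{Lip}(1)}(|\mathcal I_h|+|\mathcal{II}_h|)$.*

*Proof.* Let $a_j=\mathbb Eu_{N-j}(Y_j)$, so that the left side of (2.1) is $a_0-a_N$. Since $P_1u_k=u_{k+1}$ and $Y$ is Markov, the $j$-th summand is $a_{j-1}-a_j$. This proves the first equality. For $j<N$ and $u=u_{N-j}$, condition 3 gives
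$$P_1u-Qu=\int_0^1\big(P_s\mathcal A^Xu-\mathcal A^Yu\big)\,ds.$$
Evaluating at $Y_{j-1}$ and taking expectations gives the $j$-th term of $\mathcal I_h$. The summand $j=N$ is $\mathcal{II}_h$, because $u_0=h$. Taking the supremum over $h$ gives the last assertion. ∎

**Remark 2.2.** (i) In [4], the two terms of $\mathcal{II}_h$ are joined by a plus sign. This is a misprint: for $X_t^x=x+t$, $Y_k^x=x+k$ and $h(y)=y$, it would give $0=2$. The applications in [4] are unaffected.

(ii) Conditions 1–3 alone do not make (2.1) meaningful, so the convention above is needed. On $\mathbb N\times[0,1]$, take $X_t^{(n,s)}=(n,\min\{s+t,1\})$ and $h(n,s)=ns$. For $k\ge1$, take $Y_k=(J_k,0)$ with i.i.d. $J_k$ of infinite mean. Then $u_k(n,s)=n$ and $\mathcal A^Xu_k=0$ for $k\ge1$. Conditions 1–3 hold, but $\mathbb Eu_{N-1}(Y_1)=\infty$.

## 3. Three applications

### 3.1. Application 1: Online SGD and SDEs

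Let $\zeta,\zeta_1,\zeta_2,\dots$ be i.i.d. samples and let $P(y)=\mathbb E\psi(y,\zeta)$ on $\mathbb R^d$, with $\nabla P(y)=\mathbb E\nabla\psi(y,\zeta)$. Let $\Sigma(y)$ be the covariance matrix of $\nabla\psi(y,\zeta)$. Online SGD and its diffusion approximation are
$$w_k=w_{k-1}-\eta\nabla\psi(w_{k-1},\zeta_k),\qquad d\hat X_t=-\nabla P(\hat X_t)\,dt+\sqrt\eta\,\Sigma(\hat X_t)^{1/2}dB_t,$$
where $w_0=\hat X_0=x$ and $B$ is a $d$-dimensional Brownian motion.

**Assumption A1.** There are $\theta_0,\delta>0$ and $\theta_1,\theta_3\ge0$ such that, for all $y$ and all unit vectors $v,v'$,
$$\nabla^2P(y)\succeq\theta_0I,\qquad|\nabla_v\nabla_{v'}\nabla P(y)|\le\theta_1,\qquad\|\nabla_v\Sigma(y)^{1/2}\|_{\rm HS}\le\theta_3,\qquad\Sigma(y)^{1/2}\succeq\delta I.$$

**Assumption A2.** We have $\ell:=\mathbb E|\nabla\psi(0,\zeta)|^4<\infty$, and $\|\nabla\psi(y,\zeta)-\nabla\psi(y',\zeta)\|_4\le\kappa|y-y'|$ for all $y,y'$.

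These are the assumptions of [4] without the bounds $\theta_2,\theta_4,\theta_5$ on higher derivatives.

**Theorem 3.1** (Online SGD and SDE)**.** *Assume A1 and A2, and let $0<\eta\le\min\{1,\theta_0/(4\kappa^2)\}$. For every $N\ge1$,*
$$d_W(\hat X_{\eta N},w_N)\le C(1+|x|^3)\Big(1+\frac{1+|\ln\eta|}{\delta^2}\Big)\eta,$$
*where $C$ depends only on $\theta_0,\theta_1,\theta_3,\kappa,\ell$.*

**Remark 3.2.** Theorem 3.3 of [4] gives the bound $C(1+|x|^3)(1+d/\delta^2)(1+|\ln\eta|)\eta$ for $\eta\le\min\{1,\theta_0/(20+14\kappa^4+14\ell)\}$. Theorem 3.1 contains it, since $20+14\kappa^4\ge4\kappa^2$.

Appendix D shows that the term $(1+|\ln\eta|)/\delta^2$ may be replaced by $\sqrt d/\delta^2$. The resulting order $\eta$ is optimal. Indeed, take $d=1$, $\psi(y,\zeta)=(y-\zeta)^2/2$ with $\zeta$ standard normal, $x=1$ and $\eta=1/N$. The two means then differ by $e^{-1}-(1-1/N)^N\sim\eta/(2e)$.

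### 3.2. Application 2: EM discretization for the stable Ornstein–Uhlenbeck process

Let $\alpha\in(1,2)$, and let $Z$ be the Lévy process on $\mathbb R^d$ with $\mathbb Ee^{i\langle\lambda,Z_t\rangle}=e^{-t|\lambda|^\alpha}$. Write its Lévy measure as $\nu(dz)=d_\alpha|z|^{-d-\alpha}dz$, and let $\omega_d$ be the area of the unit sphere. Let $\tilde Z,\tilde Z_1,\tilde Z_2,\dots$ be i.i.d. with density $\alpha\omega_d^{-1}|z|^{-d-\alpha}\mathbf 1_{|z|>1}$, and put $\sigma_\alpha=(\alpha/(\omega_dd_\alpha))^{1/\alpha}$. Consider
$$d\tilde X_t=-\frac1\alpha\tilde X_t\,dt+dZ_t,\qquad\tilde Y_k=\Big(1-\frac\eta\alpha\Big)\tilde Y_{k-1}+\frac{\eta^{1/\alpha}}{\sigma_\alpha}\tilde Z_k,\qquad\tilde X_0=\tilde Y_0=x.$$

**Theorem 3.3** ([4, Theorem 3.4])**.** *For $\eta\in(0,1]$ and $N\ge1$,*
$$d_W(\tilde X_{\eta N},\tilde Y_N)\le C_{\alpha,d}(1+|x|)\,\eta^{(2-\alpha)/\alpha}.$$

### 3.3. Application 3: Multivariate normal CLT

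**Theorem 3.4** ([4, Theorem 3.5])**.** *Let $\xi_i$ be i.i.d. centered vectors in $\mathbb R^d$ with covariance $I$ and finite third moment, and let $g\sim N(0,I)$. Then*
$$d_W\Big(\frac{\xi_1+\dots+\xi_n}{\sqrt n},\,g\Big)\le\Big[\Big(\frac{2d}3+1\Big)\mathbb E|g|+\frac13\mathbb E|\xi_1|^3+\mathbb E|\xi_1|\Big]\frac{1+\ln n}{\sqrt n}.$$

## 4. Proofs of Theorems 3.1, 3.3 and 3.4

We begin with two standard facts, proved in Appendix A.

**Lemma 4.1.** *Let $h\in\mathrm{Lip}(1)$, and let $G$ be centered Gaussian with covariance $\succeq s^2I$, where $s>0$. Then $f(z)=\mathbb Eh(z+G)$ is smooth, and $\|\nabla^{r+1}f\|\le2^{r-1}s^{-r}$ for $r=1,2,3$.*

**Lemma 4.2.** *Let $U_1,\dots,U_N$ be independent and centered, with finite third moments. Let $G_1,\dots,G_N$ be independent centered Gaussian vectors with the same covariances. Suppose that $\sum_{j>k}\mathrm{Cov}(U_j)\succeq s_k^2I$ with $s_k>0$, for each $k<N$. Then*
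$$d_W\Big(\sum_kU_k,\sum_kG_k\Big)\le\mathbb E|U_N|+\mathbb E|G_N|+\sum_{k<N}\frac{\mathbb E|U_k|^3+\mathbb E|G_k|^3}{3s_k^2}.$$

### 4.1. Proof of Theorem 3.1

Here $C$ denotes constants depending only on $\theta_0,\theta_1,\theta_3,\kappa,\ell$. Put
$$b=\nabla P,\qquad\sigma=\Sigma^{1/2},\qquad\xi(y,\zeta)=b(y)-\nabla\psi(y,\zeta),$$
$$T(y)=y-\eta b(y),\qquad\rho=1-\eta\theta_0,\qquad K=1+|x|.$$
By A2, $b$ is $\kappa$-Lipschitz. Hence $\theta_0\le\kappa$, $\eta\kappa\le1/4$, and
$$(1-\eta\kappa)I\preceq\nabla T\preceq\rho I.\tag{4.1}$$
Assumption A2 also gives $|b(0)|\le\ell^{1/4}$ and
$$\|\xi(y,\zeta)-\xi(y',\zeta)\|_2\le\kappa|y-y'|,\qquad\|\xi(y,\zeta)\|_4\le C(1+|y|),\tag{4.2}$$
$$\|\sigma(y)\|_{\rm HS}^2=\mathbb E|\xi(y,\zeta)|^2\le2\sqrt\ell+2\kappa^2|y|^2.\tag{4.3}$$

Define gradient descent and its linearization by
$$y_0=x,\qquad y_k=T(y_{k-1}),\qquad A_k=\nabla T(y_{k-1}),\qquad M_k=A_N\cdots A_{k+1},$$
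with $M_N=I$. These are all deterministic. By (4.1), the singular values of $M_k$ lie in $[(1-\eta\kappa)^{N-k},\rho^{N-k}]$. The next two lemmas are proved in Appendix B.

**Lemma 4.3.** *The quantities $|y_k|$, $\|w_k\|_2$ and $\|\hat X_t\|_2$ are at most $CK$ for all $k$ and $t$. Moreover, $\|\hat X_t-\hat X_s\|_2\le CK\eta$ when $|t-s|\le\eta$.*

**Lemma 4.4.** *Let $V_0=x$ and $V_k=T(V_{k-1})+\eta m_k+r_k$. Suppose that $(V_k)$ is adapted to a filtration for which $(m_k)$ and $(\bar m_k)$ are martingale differences, and that*
$$\|m_k\|_2\le CK,\qquad\|r_k\|_2\le CK\eta^2,\qquad\|m_k-\bar m_k\|_2\le C\|V_{k-1}-y_{k-1}\|_2+CK\eta.$$
*Then*
$$\mathbb E\Big|V_N-y_N-\eta\sum_{k=1}^NM_k\bar m_k\Big|\le CK^2\eta.$$

*Proof of Theorem 3.1.* We apply Lemma 4.4 twice. For SGD, take
$$V_k=w_k,\qquad m_k=\xi(w_{k-1},\zeta_k),\qquad\bar m_k=\xi_k:=\xi(y_{k-1},\zeta_k),\qquad r_k=0.$$
The hypotheses follow from (4.2) and Lemma 4.3.

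For the SDE, take $V_k=\hat X_{k\eta}$ and, with all integrals over $[(k-1)\eta,k\eta]$,
$$m_k=\frac1{\sqrt\eta}\int\sigma(\hat X_s)\,dB_s,\qquad\bar m_k=\gamma_k:=\frac1{\sqrt\eta}\int\sigma(y_{k-1})\,dB_s,\qquad r_k=\int\big(b(V_{k-1})-b(\hat X_s)\big)ds.$$
The Itô isometry, (4.3) and Lemma 4.3 give $\|m_k\|_2\le CK$ and $\|r_k\|_2\le CK\eta^2$. They also give, by A1,
$$\|m_k-\bar m_k\|_2\le\theta_3\sup_s\|\hat X_s-y_{k-1}\|_2\le\theta_3\big(\|V_{k-1}-y_{k-1}\|_2+CK\eta\big).$$
Both applications have the same $y_N$ and $M_k$, so
$$d_W(\hat X_{\eta N},w_N)\le CK^2\eta+\eta\,d_W\Big(\sum_kM_k\xi_k,\ \sum_kM_k\gamma_k\Big).\tag{4.4}$$

The $\xi_k$ are independent and centered, and the $\gamma_k$ are independent centered Gaussian vectors. Both $\xi_k$ and $\gamma_k$ have covariance $\Sigma(y_{k-1})\succeq\delta^2I$. By (4.2), Lemma 4.3 and the Gaussian bound $\mathbb E|\gamma_k|^4\le3(\mathbb E|\gamma_k|^2)^2$,
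$$\beta:=\max_{k\le N}\big(\mathbb E|\xi_k|^3+\mathbb E|\gamma_k|^3\big)\le CK^3.$$

Put $a=(1-\eta\kappa)^2$ and $\lambda_m=\sum_{i=0}^{m-1}a^i$. Since $\mathrm{Cov}(M_j\xi_j)\succeq\delta^2a^{N-j}I$, Lemma 4.2 applies with $s_k^2=\delta^2\lambda_{N-k}$. The inequality $a^m\le e^{-m(1-a)}\le(1+m(1-a))^{-1}$ gives
$$\frac1{\lambda_m}=\frac{1-a}{1-a^m}\le\frac1m+2\kappa\eta.\tag{4.5}$$
The last distance in (4.4) is therefore at most
$$CK+\frac\beta{3\delta^2}\sum_{m\ge1}\rho^{m}\Big(\frac1m+2\kappa\eta\Big)\le CK+\frac\beta{3\delta^2}\Big(\ln\frac1{\eta\theta_0}+\frac{2\kappa}{\theta_0}\Big).$$
Substituting this in (4.4) proves the theorem. ∎

### 4.2. Proof of Theorem 3.3

Here $C$ depends only on $\alpha$ and $d$. The following lemma is proved in Appendix C.

**Lemma 4.5.** *Let $c>0$.*

(i) *If $h\in\mathrm{Lip}(1)$, then $f(z)=\mathbb Eh(z+cZ_1)$ is $C^2$ and $\|\nabla^2f\|\le C/c$.*

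(ii) *If $f$ is Lipschitz and $C^2$, then $|\mathbb Ef(c\tilde Z/\sigma_\alpha)-\mathbb Ef(cZ_1)|\le Cc^2\|\nabla^2f\|$.*

*Proof of Theorem 3.3.* Put $a=1-\eta/\alpha$ and $c_k=\eta^{1/\alpha}a^{N-k}$. Define
$$U_k=c_k\tilde Z_k/\sigma_\alpha,\qquad G_k=a^{N-k}(Z_{k\eta}-Z_{(k-1)\eta})\overset d=c_kZ_1.$$
Then $\tilde Y_N=a^Nx+\sum_kU_k$, while
$$\tilde X_{\eta N}=a^Nx+\sum_kG_k+\frac1\alpha\sum_ka^{N-k}\int_{(k-1)\eta}^{k\eta}\big(\tilde X_{(k-1)\eta}-\tilde X_s\big)ds.$$
Solving the linear SDE gives $\tilde X_t\overset d=e^{-t/\alpha}x+(1-e^{-t})^{1/\alpha}Z_1$, so $\mathbb E|\tilde X_t|\le|x|+C$. By the SDE, each integrand above then has $L^1$ norm at most $C(1+|x|)\eta^{1/\alpha}$. Since $\eta\sum_ka^{N-k}\le\alpha$, the same bound holds for the whole last sum.

It remains to compare $\sum U_k$ and $\sum G_k$, which we do by (1.1) with the two families independent. The term $k=N$ is at most $C\eta^{1/\alpha}$. For $m=N-k\ge1$, we have $G_{k+1}+\dots+G_N\overset d=cZ_1$, where
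$$c^\alpha=\eta\sum_{i=0}^{m-1}a^{\alpha i}\ge\eta m\,a^{\alpha m}.$$
By Lemma 4.5, the $k$-th term is at most $Cc_k^2/c\le C\eta^{2/\alpha}(\eta m)^{-1/\alpha}e^{-\eta m/\alpha}$. The sum over $m\ge1$ is at most
$$C\eta^{2/\alpha-1}\int_0^\infty t^{-1/\alpha}e^{-t/\alpha}dt\le C\eta^{(2-\alpha)/\alpha}.$$
Finally, $\eta^{1/\alpha}\le\eta^{(2-\alpha)/\alpha}$. ∎

### 4.3. Proof of Theorem 3.4

Apply Lemma 4.2 with $U_k=\xi_k$ and $s_k^2=n-k$. The distance in the theorem is then at most
$$n^{-1/2}\Big[\mathbb E|\xi_1|+\mathbb E|g|+\frac{\mathbb E|\xi_1|^3+\mathbb E|g|^3}3\,(1+\ln n)\Big].$$
Polar coordinates give $\mathbb E|g|^3=(d+1)\mathbb E|g|\le2d\,\mathbb E|g|$, and the claim follows. ∎

## Appendix A. Proofs of Lemmas 4.1 and 4.2

*Proof of Lemma 4.1.* Write $G\overset d=sg+G'$, with $g\sim N(0,I)$ independent of $G'$. Replacing $h$ by $\mathbb Eh(\cdot+G')\in\mathrm{Lip}(1)$, we may assume $G=sg$.

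Let $v,v_1,v_2,v_3$ be unit vectors and put $g_i=\langle g,v_i\rangle$. Place one derivative on $h$, whose gradient exists almost everywhere, and the others on the Gaussian density. This gives
$$\nabla_{v_1}\cdots\nabla_{v_r}\nabla_vf(z)=s^{-r}\,\mathbb E\big[\nabla_vh(z+sg)\,H_r\big],$$
where $H_1=g_1$, $H_2=g_1g_2-\langle v_1,v_2\rangle$, and
$$H_3=g_1g_2g_3-\langle v_1,v_2\rangle g_3-\langle v_1,v_3\rangle g_2-\langle v_2,v_3\rangle g_1.$$
By Hölder's inequality, $\mathbb E|H_1|\le1$, $\mathbb E|H_2|\le2$ and $\mathbb E|H_3|\le5\sqrt{2/\pi}<4$. ∎

*Proof of Lemma 4.2.* Take the two families independent and use (1.1). The term $k=N$ is at most $\mathbb E|U_N|+\mathbb E|G_N|$. For $k<N$, expand $f_k$ to second order at $W_{k-1}$. The polynomial parts have equal expectations, because $U_k$ and $G_k$ are independent of $W_{k-1}$ and share their first two moments. The remainders contribute at most $\frac16\|\nabla^3f_k\|(\mathbb E|U_k|^3+\mathbb E|G_k|^3)$, and $\|\nabla^3f_k\|\le2/s_k^2$ by Lemma 4.1. ∎

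## Appendix B. Proofs of the lemmas in Subsection 4.1

We use the convexity inequality
$$|p+q|^2\le\frac{|p|^2}\rho+\frac{|q|^2}{\eta\theta_0}.\tag{B.1}$$

*Proof of Lemma 4.3.* By (4.1), $T$ is $\rho$-Lipschitz, so (B.1) gives $|T(y)|^2\le\rho|y|^2+C\eta$. This bounds $|y_k|$. By orthogonality, (4.3) and $2\kappa^2\eta\le\theta_0/2$,
$$\mathbb E|w_k|^2=\mathbb E|T(w_{k-1})|^2+\eta^2\mathbb E\|\sigma(w_{k-1})\|_{\rm HS}^2\le\Big(1-\frac{\eta\theta_0}2\Big)\mathbb E|w_{k-1}|^2+C\eta.$$
This bounds $\|w_k\|_2$.

The SDE has Lipschitz coefficients, so Itô's formula, A1 and (4.3) give
$$\frac d{dt}\mathbb E|\hat X_t|^2=\mathbb E\big[-2\langle\hat X_t,b(\hat X_t)\rangle+\eta\|\sigma(\hat X_t)\|_{\rm HS}^2\big]\le-\theta_0\mathbb E|\hat X_t|^2+C.$$
This bounds $\|\hat X_t\|_2$. The SDE and the Itô isometry then yield $\|\hat X_t-\hat X_s\|_2\le CK\big(|t-s|+\sqrt{\eta|t-s|}\big)$. ∎

*Proof of Lemma 4.4.* Let $e_k=V_k-y_k$, so that
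$$e_k=\big[T(V_{k-1})-T(y_{k-1})+\eta m_k\big]+r_k.$$
By orthogonality, the bracket has second moment at most $\rho^2\mathbb E|e_{k-1}|^2+CK^2\eta^2$. By (B.1) and $\rho\ge3/4$, it follows that $\mathbb E|e_k|^2\le\rho\,\mathbb E|e_{k-1}|^2+CK^2\eta^2$. Since $e_0=0$,
$$\mathbb E|e_k|^2\le CK^2\eta\qquad\text{for all }k.$$

Taylor's formula gives $T(V_{k-1})-T(y_{k-1})=A_ke_{k-1}+q_k$ with $|q_k|\le\frac12\eta\theta_1|e_{k-1}|^2$. Solving the resulting linear recursion,
$$e_N-\eta\sum_kM_k\bar m_k=\sum_kM_k(q_k+r_k)+\eta\sum_kM_k(m_k-\bar m_k).$$
Note that $\sum_k\|M_k\|^2\le\sum_k\|M_k\|\le1/(\eta\theta_0)$. As $\mathbb E|q_k+r_k|\le CK^2\eta^2$, the first sum on the right has $L^1$ norm at most $CK^2\eta$. The second sum has orthogonal terms, and $\|m_k-\bar m_k\|_2\le CK\sqrt\eta$. Its contribution in $L^2$ is therefore at most $\eta\,(\eta\theta_0)^{-1/2}\,CK\sqrt\eta\le CK\eta$. ∎

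## Appendix C. Proof of Lemma 4.5

(i) Let $S>0$ satisfy $\mathbb Ee^{-tS}=e^{-(2t)^{\alpha/2}}$, and let $g\sim N(0,I)$ be independent of $S$. Comparing characteristic functions gives $Z_1\overset d=\sqrt S\,g$. Conditioning on $S$ and using Lemma 4.1,
$$\|\nabla^2f\|\le\frac{\mathbb ES^{-1/2}}c=\frac1{c\sqrt\pi}\int_0^\infty t^{-1/2}e^{-(2t)^{\alpha/2}}dt\le\frac Cc.$$

(ii) We may assume $c=1$, $f(0)=0$ and $L:=\|\nabla^2f\|<\infty$. By the choice of $\sigma_\alpha$, the law of $V=\tilde Z/\sigma_\alpha$ is the restriction of $\nu$ to $\{|z|>1/\sigma_\alpha\}$. The Lévy–Itô decomposition [16] therefore gives
$$Z_1\overset d=R+V_1+\dots+V_J.$$
Here all the variables are independent, the $V_i$ are copies of $V$, $J$ is Poisson with mean 1, and $R$ is centered with $\mathbb E|R|^2=\int_{|z|\le1/\sigma_\alpha}|z|^2\nu(dz)<\infty$.

By Taylor's formula, deleting $R$ changes $\mathbb Ef(Z_1)$ by at most $\frac L2\mathbb E|R|^2$. Next, iterating $|f(v+v')-f(v)-f(v')|\le L|v||v'|$ gives
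$$\Big|f\Big(\sum_{i\le J}V_i\Big)-\sum_{i\le J}f(V_i)\Big|\le L\sum_{i<j\le J}|V_i||V_j|.$$
The right side has mean $\frac L2(\mathbb E|V|)^2$, which is finite because $\alpha>1$. Since $\mathbb E\sum_{i\le J}f(V_i)=\mathbb Ef(V)$, the claim follows. ∎

## Appendix D. Removing the logarithm

**Proposition D.1.** *Under the hypotheses of Theorem 3.1,*
$$d_W(\hat X_{\eta N},w_N)\le C(1+|x|^3)\Big(1+\frac{\sqrt d}{\delta^2}\Big)\eta.$$

The proof is a self-bounding argument of the kind used by Bolthausen [2]; see also [6, 14]. The summands not yet exchanged are themselves nearly Gaussian, so they also smooth the test function.

*Proof.* Keep the notation of Subsection 4.1, with $(\xi_k)$ independent of $(\gamma_k)$. Let $M_{k,n}=A_n\cdots A_{k+1}$ and
$$S_n=\sum_{k\le n}M_{k,n}\xi_k,\qquad R_n=\sum_{k\le n}M_{k,n}\gamma_k,\qquad D=\max_{n\le N}d_W(S_n,R_n)<\infty.$$
Fix $n\le N$, $h\in\mathrm{Lip}(1)$ and $\varepsilon\ge\delta$. The function $h_\varepsilon=\mathbb Eh(\cdot+\varepsilon g)$, with $g\sim N(0,I)$, is uniformly within $\varepsilon\sqrt d$ of $h$. Apply (1.1) to $h_\varepsilon$, with $U_k=M_{k,n}\xi_k$ and $G_k=M_{k,n}\gamma_k$, and put $m=n-k$. By Taylor's formula, the $k$-th term is at most $\frac16\beta\rho^m\|\nabla^3F_k\|$, where
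$$F_k(z)=\mathbb Ef_k(z+M_{k-1,n}S_{k-1}).$$

Let $\tilde F_k$ be defined in the same way, with $R_{k-1}$ in place of $S_{k-1}$. Since $\|M_{k-1,n}\|\le1$,
$$\|\nabla^3F_k\|\le\|\nabla^3\tilde F_k\|+D\|\nabla^4f_k\|.$$
Both $\tilde F_k$ and $f_k$ are Gaussian convolutions of $h$. For $\tilde F_k$ the covariance is at least $(\varepsilon^2+\delta^2\lambda_n-\delta^2a^m)I\succeq\delta^2\lambda_nI$. For $f_k$ it is at least $(\varepsilon^2+\delta^2\lambda_m)I$. Lemma 4.1 thus gives
$$d_W(S_n,R_n)\le2\varepsilon\sqrt d+\beta\sum_{m=0}^{n-1}\frac{\rho^m}{\delta^2\lambda_n}+\beta D\sum_{m=0}^{n-1}\frac{\rho^m}{(\varepsilon^2+\delta^2\lambda_m)^{3/2}}.$$

Let $c=5+4\kappa/\theta_0$. By (4.5), the first sum is at most $c/\delta^2$, and $\lambda_m\ge\min\{m/2,\,1/(4\kappa\eta)\}$. The second sum is therefore at most
$$\sum_{m\ge0}\Big(\varepsilon^2+\frac{\delta^2m}2\Big)^{-3/2}+\frac{4\kappa\eta}{\varepsilon\delta^2}\sum_{m\ge0}\rho^m\le\frac1{\varepsilon^3}+\frac4{\varepsilon\delta^2}+\frac{4\kappa}{\theta_0\varepsilon\delta^2}\le\frac c{\varepsilon\delta^2}.$$
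Choose $\varepsilon=2c\beta/\delta^2$, which is at least $\delta$ because $\beta\ge\delta^3$. Maximizing over $n$ gives $D\le5c\sqrt d\,\beta/\delta^2+D/2$. Hence $D\le C\sqrt d\,K^3/\delta^2$, and (4.4) completes the proof. ∎

## References

1. A. Benveniste, M. Métivier and P. Priouret. *Adaptive Algorithms and Stochastic Approximations.* Springer, 1990.
2. E. Bolthausen. Exact convergence rates in some martingale central limit theorems. *Ann. Probab.* 10 (1982).
3. P. Chen, C. Deng, R. Schilling and L. Xu. Approximation of the invariant measure of stable SDEs by an Euler–Maruyama scheme. arXiv:2205.01342.
4. P. Chen, Q.-M. Shao and L. Xu. A probability approximation framework: Markov process approach. *Ann. Appl. Probab.* 33 (2023). arXiv:2011.10985.
5. P. Chen and L. Xu. Approximation to the stable law by Lindeberg principle. arXiv:1809.10864.
6. F. Götze. On the rate of convergence in the multivariate CLT. *Ann. Probab.* 19 (1991).
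7. X. Fang, Q.-M. Shao and L. Xu. Multivariate approximations in Wasserstein distance by Stein's method and Bismut's formula. *Probab. Theory Related Fields* 174 (2019).
8. Y. Feng, T. Gao, L. Li, J.-G. Liu and Y. Lu. Uniform-in-time weak error analysis for stochastic gradient descent algorithms via diffusion approximation. arXiv:1902.00635.
9. T. Gallouët, G. Mijoule and Y. Swan. Regularity of solutions of the Stein equation and rates in the multivariate central limit theorem. arXiv:1805.01720.
10. M. I. Freidlin and A. D. Wentzell. *Random Perturbations of Dynamical Systems.* Springer, 1984.
11. S. U. Haque, Z. Wang, Z. Zhang and S. T. Maguluri. How accurately can a Gaussian approximate stochastic approximation iterates? arXiv:2602.13906.
12. Q. Li, C. Tai and W. E. Stochastic modified equations and dynamics of stochastic gradient algorithms I: Mathematical foundations. *J. Mach. Learn. Res.* 20 (2019).
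13. J. W. Lindeberg. Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. *Math. Z.* 15 (1922).
14. M. Raič. A multivariate central limit theorem for Lipschitz and smooth test functions. arXiv:1812.08268.
15. J. Seo. Sharp stationary Gaussian approximation for constant-stepsize SGD. arXiv:2609.39144.
16. K. Sato. *Lévy Processes and Infinitely Divisible Distributions.* Cambridge University Press, 1999.
17. H. F. Trotter. An elementary proof of the central limit theorem. *Arch. Math.* 10 (1959).
18. G. Valiant and P. Valiant. A CLT and tight lower bounds for estimating entropy. *Electronic Colloquium on Computational Complexity*, 2010.
19. Z. Wang, Y. Wang, I. Narang, F. Wang, Y. Wang and S. T. Maguluri. Constant-stepsize stochastic approximation: Finite-time convergence, Gaussian approximation, and tail bounds. arXiv:2602.13960.
20. Y. Zhang and Q. Xie. Gaussian approximation in Wasserstein-$p$: Markovian martingale differences and stochastic approximation. arXiv:2609.09480.
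21. V. M. Zolotarev. *Modern Theory of Summation of Random Variables.* VSP, 1997.
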